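\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Galg}{\mathbf{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\LL}{\mathcal{LL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
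\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theononumb}{Theorem}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Poincar\'e series for classical groups and complex conjugations in Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ta\"ibi's theorem on the image of complex conjugation in the $p$-adic Galois representations attached to regular, algebraic, essentially self-dual, cuspidal representations of $\GL_n$ over a totally real field.
As in the original proof, Arthur's classification is used to reach the irreducible, odd-dimensional case treated by Taylor.
The eigenvariety is replaced by an elementary approximation argument: on a definite group, the Poincar\'e series formed from one supercuspidal representation and from polynomial functions are $p$-adically dense.
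For symplectic groups this leads directly to irreducible Galois representations, for every prime $p$ and every level at $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $p$ is any prime, $\iota : \CC \simeq \Qpbar$ is a fixed isomorphism, and $F$ is a totally real number field.
We write $\LL$ for the local Langlands correspondence.
A cuspidal automorphic representation $\pi$ of $\GL_n(\A_F)$ is \emph{regular L-algebraic} if, at each real place $w$, the restriction of $\LL(\pi_w)$ to $\CC^\times$ is a sum of characters $z^a \bar z^b$ with $a,b \in \Z$, and the $n$ exponents $a$ are distinct.
We call these exponents the \emph{weights} of $\pi$ at $w$, and $n$ the \emph{rank} of $\pi$.
Such a $\pi$ is called RLAESDC if $\pi^\vee \simeq \eta |\cdot|^q \otimes \pi$ for an integer $q$ and a finite order character $\eta$ having the same sign $\eta_\infty(-1)$ at all real places.
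It is called RLASDC if $\pi^\vee \simeq \pi$.

To a RLAESDC representation $\pi$ one attaches a continuous semisimple representation $\rho(\pi) : G_F \to \GL_n(\Qpbar)$, whose Frobenius classes match the Satake parameters of $\pi$ at almost all places.
The conjecture of Buzzard and Gee \cite{BG} predicts that the trace of a complex conjugation in $\rho(\pi)$ is $0$ or $\pm 1$.
The following case was proved in \cite{Tay} by geometric means.

\begin{theononumb}[Taylor]
If $\pi$ is RLAESDC of odd rank and $\rho(\pi)$ is irreducible, then $\Tr \rho(\pi)(c) = \pm 1$ for every complex conjugation $c \in G_F$.
\end{theononumb}

Ta\"ibi \cite{Tai1} deduced from it the next result, of which we give a new proof.

\begin{theointro}[Theorem \ref{theo:main}]
\label{theo:A}
Let $\pi$ be RLAESDC of rank $n \geq 2$, with $\pi^\vee \simeq \eta |\cdot|^q \otimes \pi$.
Assume either that $n$ is odd, or that $n$ and $q$ are even and $\eta_\infty(-1) = 1$.
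Then $|\Tr \rho(\pi)(c)| \leq 1$ for every complex conjugation $c \in G_F$.
\end{theointro}

Caraiani and Le Hung \cite{CL} later treated all regular algebraic cuspidal representations.
Their argument takes Theorem \ref{theo:A} as an input, and the proof in \cite{Tai1} is the only earlier one that we know.

Ta\"ibi's strategy, which follows Bella\"iche and Chenevier \cite{BC} and which we keep, is to transfer $\pi$ to a classical group that is compact at infinity, adding a summand if necessary, and to perturb it $p$-adically until Taylor's theorem applies.
He makes the perturbation on an eigenvariety.
This requires a classicality criterion, and three successive deformations separated by changes of refinement and controlled by slope estimates.
To have a point of finite slope to start from, he must also find Iwahori-spherical members in local packets, which involves a computation of transfer factors.
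For symplectic groups the resulting Galois representation may still split off a character.

We prescribe a supercuspidal component at one place $v \mid p$ instead, and these steps are then not needed.
A supercuspidal matrix coefficient has compact support.
Its products with polynomial functions therefore have Poincar\'e series, and by the Weierstrass approximation theorem these series span a dense space of $p$-adic automorphic forms.
From this we obtain full irreducibility.

\begin{theointro}[Theorem \ref{theo:irred}]
\label{theo:B}
Let $[F:\Q]$ be even, and let $\Galg$ be the inner form of $\Sp_{2m}$ that is compact at the real places and split at the finite ones.
Suppose that an automorphic representation of $\Galg(\A_F)$ transfers to a sum $\boxplus_i \pi_i$ of RLASDC representations.
Let $v \mid p$, and let $c$ be a complex conjugation.
Then there is a RLASDC representation $\pi'$ of rank $2m+1$, with trivial central character, such that $\rho(\pi')|_{G_{F_v}}$ is irreducible and
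\[ \Tr \rho(\pi')(c) = \sum_i \Tr \rho(\pi_i)(c). \]
\end{theointro}

The supercuspidal representation that we use has parameter $\tau \oplus \det \tau$, with $\tau$ irreducible of dimension $2m$.
A self-dual local Galois representation with this Weil--Deligne representation is either irreducible or has $\det \tau$ as a constituent.
We choose $\tau$ so that $\det \tau$ is not a constituent of the representation we start from.
This is a Zariski open condition, so it survives the perturbation.

Theorem \ref{theo:B} and Taylor's theorem give the odd case of Theorem \ref{theo:A} at once.
In even rank we apply them to the sum of $\pi$ and its central character.
When that character is trivial, we first use the same density statement on an orthogonal group.
This spares us the computation of any sign in the multiplicity formula.

The density statement has close antecedents.
Congruences with forms that are supercuspidal at $p$ were constructed by Scholze \cite[\S 7]{Sch}, Emerton and Pa\v{s}k\=unas \cite{EP}, and Fintzen and Shin \cite{FS}; see also Beuzart-Plessis's appendix to the last paper.
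There the weight is fixed and the supercuspidal representation varies.
The idea of varying the weight and using the density of polynomials comes from \cite{Eme} and \cite{CDP}, and it is combined with supercuspidal types in \cite{DPS}.
Poincar\'e series of matrix coefficients are the classical way of globalizing a supercuspidal representation, as in \cite{Hen}.
They allow us to do without the theory of types, so that $p=2$ needs no separate treatment.

The deep results that we quote are those on which \cite{Tai1} also rests: Taylor's theorem, the endoscopic classification, cyclic base change, and the existence and $p$-adic Hodge theory of $\rho(\pi)$.
We add M{\oe}glin's criterion for supercuspidality.
We also quote local-global compatibility at $p$ for a ramified parameter, but Remark \ref{rema:crys} derives the case we need from the crystalline case used in \cite{Tai1}.
Ta\"ibi's theorem on the points of the eigenvariety itself, and his supplement on non-regular weights, are neither used nor reproved here.

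We identify $\CC$ with $\Qpbar$ through $\iota$, and finite order Hecke characters with Galois characters through class field theory.
The central character of $\pi$ is $\omega_\pi$.
The finite ad\`eles of $F$ are $\A_{F,f}$, and those away from $p$ are $\A_{F,f}^{(p)}$.
\emph{Until Section \ref{sec:general} we assume that $[F:\Q]$ is even.}

\section{Results used from Arthur's classification}

\subsection{Definite classical groups and their parameters}

Let $\pi$ be regular L-algebraic, cuspidal and unitary, of rank $2m$ or $2m+1$.
Clozel's purity lemma \cite[Lemme 4.9]{Clo} shows that at a real place $w$ the parameter $\LL(\pi_w)$ is
\begin{equation}
\label{equ:arch}
\bigoplus_{i=1}^m \Ind_{W_\CC}^{W_\R} (z/\bar z)^{r_i}, \qquad r_1 > \dots > r_m > 0 \text{ integers},
\end{equation}
plus a character of order at most $2$ if the rank is odd.
So the weights are symmetric about $0$, and $0$ is a weight exactly when the rank is odd.
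If the rank is $2m$, then $\omega_{\pi,w}(-1) = (-1)^m$.
The summands of $\LL(\pi_w)$ are irreducible, orthogonal and distinct, so $\LL(\pi_w)$ preserves no symplectic form.
Hence a RLASDC representation is of orthogonal type \cite[Theorems 1.4.1 and 1.4.2]{Art}.

Let $D$ be the quaternion algebra over $F$ ramified exactly at the real places.
For $N = 2m+1 \geq 3$, let $\Galg_N$ be the unitary group of the standard hermitian form on $D^m$, an inner form of $\Sp_{2m}$.
For $N = 2m$ divisible by $4$, let $\Galg_N$ be the special orthogonal group of the sum of $N/4$ copies of the norm form of $D$.
The letter $N$ will always denote an integer of one of these two kinds.
The group $\Galg_N$ is semisimple, compact at the real places and split at the finite places, and its dual group is $\SO_N(\CC)$.

\begin{defi}
Let $\Psi_N$ be the set of formal sums $\psi = \boxplus_i \pi_i$ of RLASDC representations, of total rank $N$, such that $\prod_i \omega_{\pi_i} = 1$ and the $N$ weights at each real place are distinct.
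Put $\psi_w = \bigoplus_i \LL(\pi_{i,w})$.
An automorphic representation $\Pi$ of $\Galg_N(\A_F)$ \emph{transfers} to $\psi$ if the Satake parameter of $\Pi_w$ is given by $\psi_w$ for almost all $w$.
If such a $\Pi$ exists, we say that $\psi$ \emph{occurs} in $\Galg_N$.
\end{defi}

The component at infinity of an automorphic representation of $\Galg_N(\A_F)$ has a highest weight $\lambda = (\lambda_{w,1}, \dots, \lambda_{w,m})_{w \mid \infty}$.
Let $\varrho \in \Z^m$ be half the sum of the positive roots.
In the standard representation of $\SO_N(\CC)$, the infinitesimal character at $w$ has eigenvalues $\pm(\lambda_{w,i} + \varrho_i)$, together with $0$ if $N$ is odd.
We call $\lambda$ \emph{very regular} if, at every $w$, these $N$ integers differ pairwise by at least $2$.

\subsection{Two consequences of the multiplicity formula}

We use the following three results.
When $N$ is even, local representations are taken up to the outer automorphism.

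\begin{enumerate}
\item[(A1)] \cite[Theorem 1.5.1 and \S 1.5]{Art}.
Let $w$ be finite, and let $\phi : W_{F_w} \times \SU(2) \to \SO_N(\CC)$ be a bounded parameter.
Let $\Scal_\phi$ be the component group of its centralizer modulo the centre of $\SO_N(\CC)$; it is abelian.
There is a packet $\Pi_\phi$ of irreducible representations of $\Galg_N(F_w)$, in bijection with the characters of $\Scal_\phi$.
Parameters that are not isomorphic as $N$-dimensional representations have disjoint packets.
If a localization $\psi_w$ of some $\psi \in \Psi_N$ is unbounded, its packet is indexed in the same way, and consists of representations induced from a proper parabolic subgroup.

\item[(A2)] M{\oe}glin \cite{Moe}; see \cite[Theorem 3.3]{Xu}.
Call $\phi$ \emph{supercuspidal} if it is trivial on $\SU(2)$ and is a sum of distinct irreducible orthogonal representations.
Then all members of $\Pi_\phi$ are supercuspidal.

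\item[(A3)] \cite[Theorem 4.0.1]{Tai2}.
The automorphic representations of $\Galg_N(\A_F)$ are the irreducible constituents of the following restricted tensor products $\otimes'_w \Pi_w$.
Take a discrete Arthur parameter $\psi = \boxplus_i \pi_i[d_i]$ for $\Galg_N$ with regular algebraic infinitesimal character.
At a real place, let $\Pi_w$ be the irreducible representation with that infinitesimal character.
At the finite places, choose $\Pi_w$ in the packet of $\psi_w$, almost always the unramified member.
The product over all places of the characters attached to the $\Pi_w$ is a character of the global component group $\Scal_\psi$, and it is required to equal a character $\epsilon_\psi$ depending only on $\psi$.
\end{enumerate}

The elements of $\Psi_N$ are parameters as in (A3), with all $d_i = 1$.
Statement (A3) is the multiplicity formula on which the assumptions made in \cite{Tai1} are based.
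Our proof thus depends on \cite{Art} as that paper does; for the statements left open in \cite{Art}, see the preprints \cite{AGIKMS} and \cite{HD}.

\begin{lemm}
\label{lemm:up}
An automorphic representation $\Pi$ of $\Galg_N(\A_F)$ of very regular weight transfers to some $\psi \in \Psi_N$.
If $\Pi_v \in \Pi_\phi$ for a supercuspidal parameter $\phi$, then $\psi_v \simeq \phi$.
\end{lemm}

\begin{proof}
Let $\psi = \boxplus_i \pi_i[d_i]$ be given by (A3).
A summand with $d_i > 1$ would produce two eigenvalues of the infinitesimal character differing by $1$.
So all $d_i$ are $1$, and $\psi \in \Psi_N$ because the eigenvalues are distinct integers.
If $\Pi_v \in \Pi_\phi$, then $\Pi_v$ is supercuspidal by (A2), so it is not a constituent of a properly induced representation.
By (A1), $\psi_v$ is bounded and isomorphic to $\phi$.
\end{proof}

\begin{lemm}
\label{lemm:down}
Let $\pi$ be a RLASDC representation.
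\begin{enumerate}
\item If $\pi$ has rank $N$ and $\omega_\pi = 1$, then $\pi$ occurs in $\Galg_N$.
\item Suppose that $\pi$ has rank $2m$ and satisfies
\begin{quote}
$(*)$ for some finite place $w$, some irreducible orthogonal representation $\tau$ has odd multiplicity in $\LL(\pi_w)$.
\end{quote}
Then $\pi \boxplus \omega_\pi$ belongs to $\Psi_{2m+1}$ and occurs in $\Galg_{2m+1}$.
\end{enumerate}
\end{lemm}

\begin{proof}
In the first case the global component group is trivial, so (A3) imposes no condition.

In the second case $0$ is not a weight of $\pi$ and $\omega_\pi^2 = 1$, so $\psi = \pi \boxplus \omega_\pi$ lies in $\Psi_{2m+1}$.
We have $\Scal_\psi = \{1,s\}$, where $s$ is $-1$ on the first summand and $1$ on the second.
The centralizer of $\psi_w$ acts on $\Hom(\tau, \psi_w)$.
It preserves a non-degenerate symmetric form there, since $\tau$ and $\psi_w$ are both orthogonal.
The determinant of this action is therefore a character of $\Scal_{\psi_w}$, and by $(*)$ its value at $s$ is $-1$.
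Fix the components away from $w$ in (A3), and let $\Pi_w$ run through its packet.
By (A1) we obtain both characters of $\Scal_\psi$, and one of them is $\epsilon_\psi$.
\end{proof}

\section{Poincar\'e series for definite classical groups}

In this section $\Galg = \Galg_N$ and $\Galg' = \mathrm{Res}_{F/\Q} \Galg$, so that $\Galg'(\Qp) = \prod_{v \mid p} \Galg(F_v)$.
The component of $g \in \Galg(\A_{F,f})$ in $\Galg'(\Qp)$ is written $g_p$.

\subsection{\texorpdfstring{$p$}{p}-adic automorphic forms}
\label{sec:forms}

Since $\Galg'(\R)$ is compact, $\Galg(F)$ is discrete and cocompact in $\Galg(\A_{F,f})$.
Fix a compact open subgroup $U$ of $\Galg(\A_{F,f}^{(p)})$.
Let $\Ccal$ be the space of continuous functions
\[ \Galg(F) \backslash \Galg(\A_{F,f}) / U \longrightarrow \Qpbar, \]
with the supremum norm.

For a dominant weight $\lambda$, let $V_\lambda$ be the corresponding irreducible algebraic representation of $\Galg'$ over $\Qpbar$.
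Let $M_\lambda$ be the space of functions $\Phi : \Galg(\A_{F,f}) \to V_\lambda^*$ that are right invariant under some open subgroup and satisfy $\Phi(\gamma g) = \gamma \Phi(g)$ for $\gamma \in \Galg(F)$.
Under right translation, $M_\lambda$ is the direct sum, with multiplicities, of the finite parts $\Pi_f$ of the automorphic representations of weight $\lambda$ \cite{Gro2}.
For $\Phi \in M_\lambda^U$ and $u \in V_\lambda$, the formula
\[ \Phi_u(g) = \langle \Phi(g), g_p u \rangle \]
defines an element of $\Ccal$.
If $\Phi$ lies in a summand $\Pi_f$, we call $\Phi_u$ a \emph{form belonging to $\Pi$}.
Non-zero forms belonging to $\Pi$ exist as soon as $\Pi_f^U \neq 0$.

For almost all $w$, the group $U$ has a hyperspecial direct factor at $w$.
Let $T_w$ be the spherical Hecke operator whose Satake transform is the character of the standard representation of $\SO_N(\CC)$.
It is a combination of double cosets with coefficients in $\Z[q_w^{\pm 1/2}]$, where $q_w$ is the cardinality of the residue field \cite{Gro1}.
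As $w \nmid p$, it has norm at most $1$ on $\Ccal$.
It multiplies a form belonging to $\Pi$ by the trace of the Satake parameter of $\Pi_w$.

\subsection{Forms with a given supercuspidal component are dense}

Let $A_\lambda$ be the space of functions on $\Galg'(\Qp)$ spanned by the matrix coefficients $g \mapsto \ell(gu)$, for $u \in V_\lambda$ and $\ell \in V_\lambda^*$.
We use the Weierstrass theorem in Kaplansky's form \cite{Kap}: if $Y$ is compact, an algebra of continuous functions $Y \to \Qpbar$ that contains the constants and separates points is dense in the algebra of all continuous functions.

\begin{lemm}
\label{lemm:weier}
Let $\Omega \subset \Galg'(\Qp)$ be compact.
The sum of the $A_\lambda$ with $\lambda$ very regular is dense in the space of continuous functions $\Omega \to \Qpbar$.
\end{lemm}

\begin{proof}
The sum of all the $A_\lambda$ is the algebra of regular functions on $\Galg'$ over $\Qpbar$, so it is dense.
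It remains to approximate a coefficient $a(g) = \ell(gu)$ of an arbitrary $V_\lambda$.
We may assume that $u$ is a highest weight vector for some Borel subgroup, because such vectors span $V_\lambda$.

Let $\mu$ be the weight $(m, \dots, 2, 1)$ at every real place, and choose $k_0$ so that $\lambda + k\mu$ is very regular for $k \geq k_0$.
Let $u' \in V_\mu$ be a highest weight vector for the same Borel subgroup.
In a fixed basis of $V_\mu$, the coordinates of all the vectors $gu'$ with $g \in \Galg'(\Qp)$ lie in one finite extension $E$ of $\Qp$.
Choose $\ell' \in V_\mu^*$ with coefficients linearly independent over $E$.
Then $\delta(g) = \ell'(gu')$ vanishes nowhere on $\Omega$.

The vector $u \otimes u'^{\otimes k}$ is a highest weight vector, so $a\delta^k \in A_{\lambda + k\mu}$.
On the compact subset $\delta(\Omega)$ of $\Qpbar^\times$, the function $t \mapsto t^{-k_0}$ is a uniform limit of polynomials $R_j$.
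Hence $a$ is the uniform limit on $\Omega$ of the functions $a \delta^{k_0} R_j(\delta)$, which involve only very regular weights.
\end{proof}

\begin{prop}
\label{prop:dense}
Let $v \mid p$, and let $\sigma$ be an irreducible supercuspidal representation of $\Galg(F_v)$.
The forms belonging to automorphic representations $\Pi$ of very regular weight with $\Pi_v \simeq \sigma$ span a dense subspace $\Ccal_\sigma$ of $\Ccal$.
\end{prop}

\begin{proof}
For a continuous, compactly supported function $h$ on $\Galg(\A_{F,f})/U$, define $P(h) \in \Ccal$ by the locally finite sum
\[ P(h)(g) = \sum_{\gamma \in \Galg(F)} h(\gamma g). \]
The ultrametric inequality gives $\|P(h)\| \leq \|h\|$.
Let $x \in \Galg(\A_{F,f})$, and let $J = \prod_{v' \mid p} J_{v'}$ be a compact open subgroup of $\Galg'(\Qp)$.
Then $P(\mathbf{1}_{xJU})$ is a positive integer times the characteristic function of $\Galg(F) x J U$.
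Locally constant functions are dense in $\Ccal$, so it is enough to approximate $P(\mathbf{1}_{xJU})$ for all $x$ and all small $J$.

Choose a matrix coefficient $b$ of $\sigma$ with $b(1) = 1$, and let $J$ be so small that $b = 1$ on $J_v$.
The support of $b$ is compact, because $\sigma$ is supercuspidal and the centre is finite.
With the superscript $v$ denoting components away from $v$, put
\[ h(g) = b(x_v^{-1} g_v) \, \mathbf{1}_{x^v J^v U}(g^v). \]

We claim that $P(ha) \in \Ccal_\sigma$ if $a(g) = \ell(g_p u)$ is a coefficient of very regular weight $\lambda$.
Indeed $P(ha) = \Phi_u$, where
\[ \Phi(g) = \sum_{\gamma \in \Galg(F)} h(\gamma g) \, \gamma^{-1} \ell \]
is an element of $M_\lambda^U$.
The construction of $\Phi$ from $h$ commutes with right translation, and the right translates of $h$ under $\Galg(F_v)$ span a copy of $\sigma$.
So $\Phi$ has non-zero components only in summands $\Pi_f$ with $\Pi_v \simeq \sigma$, which proves the claim.

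Let $\Omega$ be the projection to $\Galg'(\Qp)$ of the support of $h$.
By Lemma \ref{lemm:weier}, the function $\mathbf{1}_{x_p J}$ is a uniform limit on $\Omega$ of finite sums $a_j$ of coefficients of very regular weight.
Since $h = 1$ on $xJU$, the functions $h a_j$ converge uniformly to $\mathbf{1}_{xJU}$.
Thus the elements $P(h a_j)$ of $\Ccal_\sigma$ converge to $P(\mathbf{1}_{xJU})$.
\end{proof}

\section{Galois representations attached to forms on classical groups}

\subsection{Prescribing the parameter at a \texorpdfstring{$p$}{p}-adic place}

We need the following properties of $\rho(\pi)$ at $p$, from \cite[Theorem 4.2]{CH} and \cite[Corollary 1.2]{BLGGT}.
Here $\WD$ is Fontaine's exact functor from de Rham representations to Weil--Deligne representations, and ``ss'' denotes the semisimplified representation of the Weil group.

\begin{theo}
\label{theo:galois}
Let $\pi$ be RLASDC and let $v \mid p$.
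Then $\rho(\pi)|_{G_{F_v}}$ is de Rham.
Its Hodge--Tate weights for an embedding $F_v \to \Qpbar$ are the weights of $\pi$ at the corresponding real place, and
\[ \WD(\rho(\pi)|_{G_{F_v}})^{\mathrm{ss}} \simeq \LL(\pi_v)^{\mathrm{ss}}. \]
\end{theo}

For $\psi = \boxplus_i \pi_i \in \Psi_N$, put $\rho(\psi) = \bigoplus_i \rho(\pi_i)$.
By the \v{C}ebotarev theorem it is self-dual and has trivial determinant.
A \emph{trace polynomial} is a function on $N$-dimensional representations of $G_F$ of the form
\[ Q(\rho) = R\bigl(\Tr \rho(g_1), \dots, \Tr \rho(g_r)\bigr), \qquad g_1, \dots, g_r \in G_F, \quad R \in \Qpbar[X_1, \dots, X_r]. \]
For example, let $c$ be a complex conjugation and $t$ an integer with $|t| \leq N$.
The trace polynomial
\[ Q_{c,t}(\rho) = \prod_{-N \leq j \leq N, \ j \neq t} \bigl(\Tr \rho(c) - j\bigr) \]
is non-zero exactly when $\Tr \rho(c) = t$.

\begin{prop}
\label{prop:zariski}
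Suppose that $\psi \in \Psi_N$ occurs in $\Galg_N$, and let $Q$ be a trace polynomial with $Q(\rho(\psi)) \neq 0$.
Let $\phi$ be a supercuspidal parameter at a place $v \mid p$.
Then there is $\psi' \in \Psi_N$ with $\psi'_v \simeq \phi$ and $Q(\rho(\psi')) \neq 0$.
\end{prop}

\begin{proof}
Scale $Q$ so that the coefficients of $R$ are $p$-adically integral.
Choose $\Pi$ transferring to $\psi$, a subgroup $U$ with $\Pi_f^U \neq 0$, and a non-zero form $f \in \Ccal$ belonging to $\Pi$.
Take $\sigma \in \Pi_\phi$, which is supercuspidal by (A2).
By Proposition \ref{prop:dense} there is $f' \in \Ccal_\sigma$ with
\begin{equation}
\label{equ:close}
\|f - f'\| < \|Q(\rho(\psi)) f\|.
\end{equation}
By Lemma \ref{lemm:up}, $f'$ is a finite sum of forms $f_k$, where $f_k$ belongs to a representation that transfers to some $\psi_k \in \Psi_N$ with $\psi_{k,v} \simeq \phi$.

For almost all $w$, the eigenvalues of $T_w$ on $f$ and on the $f_k$ are the traces of $\Frob_w$ in $\rho(\psi)$ and in the $\rho(\psi_k)$.
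By the \v{C}ebotarev theorem, for each $i$ we can find a sequence $(w_{i,j})_j$ of such places along which these finitely many traces tend to the traces of $g_i$.
The operators $H_j = R(T_{w_{1,j}}, \dots, T_{w_{r,j}})$ have norm at most $1$.
Letting $j$ tend to infinity in $\|H_j(f - f')\| \leq \|f - f'\|$ gives
\[ \Bigl\| Q(\rho(\psi)) f - \sum_k Q(\rho(\psi_k)) f_k \Bigr\| \leq \|f - f'\|. \]
By \eqref{equ:close}, some $Q(\rho(\psi_k))$ is non-zero.
\end{proof}

\subsection{Irreducible Galois representations from symplectic forms}

We first construct two local parameters to choose from.

\begin{lemm}
\label{lemm:local}
Let $K$ be a finite extension of $\Qp$, and let $m \geq 1$.
There are two irreducible orthogonal representations of $G_K$, of dimension $2m$ and with finite image, whose determinants are different.
\end{lemm}

\begin{proof}
Let $L_0/K$ be unramified of degree $m$, and let $\varpi$ be a uniformizer of $K$.
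Let $L$ be either the unramified quadratic extension of $L_0$, or $L_0(\sqrt{\varpi})$.
In both cases $L/K$ is abelian of degree $2m$.
The $K$-vector space $\ker \Tr_{L/L_0}$ generates the field $L$, so it is not covered by the finitely many proper subextensions of $L/K$.
Pick $y$ in it with $L = K(y)$.

Let $\log : L^\times \to L$ be the logarithm with $\log p = 0$.
It is Galois equivariant, and its image is a compact open subgroup.
For a non-trivial additive character $e$ of $K$, put
\[ \chi(z) = e\bigl(\Tr_{L/K}(y \log z)\bigr). \]
This is a finite order character of $L^\times$, trivial on $L_0^\times$.
An element $s \neq 1$ of $\mathrm{Gal}(L/K)$ fixes $\chi$ only if the non-zero element $s(y) - y$ lies in the annihilator of $\log L^\times$, which is compact.
After dividing $y$ by a large power of $p$, no such $s$ fixes $\chi$.
Then $\tau = \Ind_{G_L}^{G_K} \chi$ is irreducible.

Recall that $\det \Ind_{G_L}^{G_{K'}} \chi = \chi|_{K'^\times} \cdot \det \Ind_{G_L}^{G_{K'}} 1$ for $K \subset K' \subset L$.
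The conjugate of $\chi$ over $L_0$ is $\chi^{-1}$, so the irreducible two-dimensional representation $\Ind_{G_L}^{G_{L_0}} \chi$ is self-dual.
Its determinant is non-trivial, so it is orthogonal, and hence so is $\tau$.
Moreover $\det \tau$ is the sign of the translation action of $\mathrm{Gal}(L/K)$ on itself.
Take a Frobenius element of $G_K$ that fixes $\sqrt{\varpi}$.
It acts as one $2m$-cycle for the first choice of $L$, and as two $m$-cycles for the second.
So the two determinants differ.
\end{proof}

\begin{theo}
\label{theo:irred}
Let $N$ be odd, and suppose that $\psi \in \Psi_N$ occurs in $\Galg_N$.
Let $v \mid p$, and let $c$ be a complex conjugation.
There is a RLASDC representation $\pi'$ of rank $N$, with $\omega_{\pi'} = 1$, such that $\rho(\pi')|_{G_{F_v}}$ is irreducible and $\Tr \rho(\pi')(c) = \Tr \rho(\psi)(c)$.
\end{theo}

\begin{proof}
For each embedding of $F_v$, the Hodge--Tate weight $0$ has multiplicity one in $\rho(\psi)|_{G_{F_v}}$.
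So at most one character of finite order is a Jordan--H\"older constituent of this representation.
By Lemma \ref{lemm:local} there is an irreducible orthogonal representation $\tau$ of $G_{F_v}$, of dimension $N-1$ and with finite image, such that $\xi = \det \tau$ is not a constituent.
As $\xi^2 = 1$, the sum $\phi = \tau \oplus \xi$ is a supercuspidal parameter for $\Galg_N$.

By the Chinese remainder theorem, there is $x$ in the group algebra $\Qpbar[G_{F_v}]$ that satisfies $\xi(x) = 0$ and acts as the identity on every constituent of $\rho(\psi)|_{G_{F_v}}$.
Newton's identities express $\det \rho(x)$ in terms of the $\Tr \rho(x^j)$, so it is a trace polynomial.
Put $t = \Tr \rho(\psi)(c)$, and apply Proposition \ref{prop:zariski} to
\[ Q(\rho) = Q_{c,t}(\rho) \det \rho(x). \]
We obtain $\psi' \in \Psi_N$ with $\psi'_v \simeq \tau \oplus \xi$ and $\Tr \rho(\psi')(c) = t$.
Since $x$ is invertible in $\rho' = \rho(\psi')|_{G_{F_v}}$, the character $\xi$ is not a constituent of $\rho'$.

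By Theorem \ref{theo:galois} we have $\WD(\rho')^{\mathrm{ss}} \simeq \tau \oplus \xi$.
Suppose that $\rho'$ is reducible.
Then it has exactly two constituents: one of dimension $N - 1 \geq 2$, and a character $\xi'$ with $\WD(\xi') \simeq \xi$.
Since $\rho'$ is self-dual, so is $\xi'$.
Thus $\xi'$ has finite order, so $\WD(\xi')$ is just its restriction to the Weil group, and $\xi' = \xi$.
This is a contradiction.
Hence $\rho'$ is irreducible, and $\psi'$ consists of a single cuspidal representation $\pi'$.
\end{proof}

\begin{rema}
\label{rema:crys}
The last assertion of Theorem \ref{theo:galois} was used only to identify $r = \WD(\rho')^{\mathrm{ss}}$ with $\phi$.
This follows from the case of unramified $\pi_v$, by an easy instance of the base change trick explained in the introduction of \cite{BLGGT}.

With $L$ and $\chi$ as in Lemma \ref{lemm:local}, the group $\phi(W_L)$ is abelian.
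Let $g \in W_L$ map to a positive power of Frobenius.
Then $g$ and the kernel of $\phi$ on the inertia group of $L$ generate the Weil group of a finite abelian extension $M/L$.
The restriction $\phi|_{W_M}$ is unramified, and $g$ is a Frobenius element for $M$.
By the Grunwald--Wang theorem, $M/F_v$ is a completion of a totally real tower of cyclic extensions of prime degree.
The base change of $\psi'$ along this tower is again a sum of RLASDC representations (see Section \ref{sec:general}), so the unramified case gives $\Tr r(g) = \Tr \phi(g)$.

Now let $g \in W_L$ be arbitrary, and let $g_0$ be a Frobenius element for $L$.
The sequence $\Tr r(g g_0^j) - \Tr \phi(g g_0^j)$ vanishes for large $j$ and satisfies a linear recurrence with non-zero roots, so it vanishes at $j = 0$.
Hence $r|_{W_L}$ contains $\chi$, and $r$ contains $\tau$.
As $\det r = 1$, we get $r \simeq \tau \oplus \xi$.
\end{rema}

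\section{The image of complex conjugation}

Fix a complex conjugation $c \in G_F$.

\subsection{Self-dual representations of odd rank}

\begin{prop}
\label{prop:sympl}
If $\psi \in \Psi_{2m+1}$ occurs in $\Galg_{2m+1}$, then $\Tr \rho(\psi)(c) = (-1)^m$.
\end{prop}

\begin{proof}
Taylor's theorem applies to the representation $\pi'$ of Theorem \ref{theo:irred}, so the trace is $\pm 1$.
The involution $\rho(\psi)(c)$ has determinant $1$, so its trace is congruent to $2m+1$ modulo $4$.
\end{proof}

\begin{coro}
\label{coro:odd}
If $\pi$ is RLASDC of odd rank, then $\Tr \rho(\pi)(c) = \pm 1$.
\end{coro}

\begin{proof}
This is clear in rank one.
In higher rank, the twist $\pi \otimes \omega_\pi$ has trivial central character, and we apply Lemma \ref{lemm:down}(1) and Proposition \ref{prop:sympl} to it.
\end{proof}

\subsection{Self-dual representations of even rank}

\begin{prop}
\label{prop:even}
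If $\pi$ is RLASDC of rank $2m$, then $\Tr \rho(\pi)(c) = 0$.
\end{prop}

\begin{proof}
By \eqref{equ:arch} we have $\omega_\pi(c) = (-1)^m$.
If $\pi$ satisfies condition $(*)$ of Lemma \ref{lemm:down}, then Proposition \ref{prop:sympl} applies to $\pi \boxplus \omega_\pi$.
It gives $\Tr \rho(\pi)(c) + (-1)^m = (-1)^m$, as required.

Suppose that $\omega_\pi \neq 1$, and choose $w$ with $\pi_w$ unramified and $\omega_{\pi,w} \neq 1$.
The Satake parameter of $\pi_w$ is conjugate to its inverse and has determinant $-1$.
So its eigenvalue $-1$ has odd multiplicity, and $(*)$ holds.

Suppose finally that $\omega_\pi = 1$.
Then $m$ is even, and $\pi$ occurs in the orthogonal group $\Galg_{2m}$ by Lemma \ref{lemm:down}(1).
Let $v \mid p$.
Lemma \ref{lemm:local} gives an irreducible orthogonal representation $\tau$ of $G_{F_v}$, of dimension $2m-2$, with $\det \tau \neq 1$.
Then $\phi = \tau \oplus \det \tau \oplus 1$ is a supercuspidal parameter for $\Galg_{2m}$.
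Apply Proposition \ref{prop:zariski} to $Q_{c,t}$ with $t = \Tr \rho(\pi)(c)$.
We get $\psi' = \boxplus_i \pi'_i \in \Psi_{2m}$ with
\[ \psi'_v \simeq \phi, \qquad \Tr \rho(\pi)(c) = \sum_i \Tr \rho(\pi'_i)(c). \]
The $2m$ weights of $\psi'$ at a real place are distinct and symmetric about $0$, so none is $0$.
Hence every $\pi'_i$ has even rank.
Its parameter at $v$ is a sum of distinct constituents of $\phi$, so it satisfies $(*)$.
Each term of the sum therefore vanishes.
\end{proof}

\subsection{Essentially self-dual representations}
\label{sec:general}

The totally real field $F$ is now arbitrary.

\begin{theo}
\label{theo:main}
Let $\pi$ be a RLAESDC representation of $\GL_n(\A_F)$, $n \geq 2$, with $\pi^\vee \simeq \eta |\cdot|^q \otimes \pi$.
Assume either that $n$ is odd, or that $n$ and $q$ are even and $\eta_\infty(-1) = 1$.
Then $|\Tr \rho(\pi)(c)| \leq 1$ for every complex conjugation $c \in G_F$.
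\end{theo}

\begin{proof}
We have $\omega_\pi^{-2} = \eta^n |\cdot|^{nq}$, and the algebraic character $\omega_\pi$ is a finite order character times an integral power of $|\cdot|$.
So when $n$ is odd, it is also true that $q$ is even and $\eta_\infty(-1) = 1$.
Twisting $\pi$ by $|\cdot|^{q/2}$ changes the trace of $c$ at most by a sign.
We may thus assume that $q = 0$.
Then $\pi$ is unitary, and \eqref{equ:arch} describes its real components.

The character $\eta$ cuts out a totally real cyclic extension of $F$.
Let $F'$ be a totally real quadratic extension of that field, so that $[F':\Q]$ is even and $c \in G_{F'}$.
By \cite[Chapter 3, Theorems 4.2 and 5.1]{AC}, $\pi$ has a base change $\boxplus_i \pi_i$ to $F'$, with the $\pi_i$ cuspidal.
It is self-dual and has the same parameters at the real places as $\pi$.
So the $\pi_i$ are regular L-algebraic, and at a real place their sets of weights are disjoint and symmetric about $0$.
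Now $\pi_i^\vee$ is one of the $\pi_j$ and has the same weights as $\pi_i$.
Hence each $\pi_i$ is RLASDC.

At most one $\pi_i$ has the weight $0$, so at most one has odd rank.
Since $\rho(\pi)|_{G_{F'}} \simeq \bigoplus_i \rho(\pi_i)$, the theorem follows from Corollary \ref{coro:odd} and Proposition \ref{prop:even}.
\end{proof}

\begin{rema}
Twisting by $|\det|^{(n-1)/2}$ gives the equivalent statement for representations that are algebraic in Clozel's sense.
In that normalization the condition for even $n$ is that $q$ is odd and $\eta_\infty(-1) = 1$.
\end{rema}

\end{document}
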